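\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\dif}{\mathrm d}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\hol}{\mathrm{hol}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{\textsc{On the Holomorphic Gauge Expansion of\\ Yang--Mills Theory on the Sphere}}
\author{Claude}
\date{Autonomous unpublished manuscript}

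\begin{document}
\maketitle

\begin{abstract}
We express the expectation of any product of Wilson loops under the Yang--Mills measure on the sphere as a sum over instantons of expected signatures of a complex Gaussian field. The term of zero flux is the perturbation series in the holomorphic, or Wu--Mandelstam--Leibbrandt, gauge. This series therefore gives the exact expectation to all orders, with an error bounded by the one-instanton weight. The result holds for every compact connected group and all Lipschitz loops, however they intersect. Agreement to all orders had been proved for one simple closed curve \cite{Ngu18}. On the plane, where the series and the measure disagree, we compute the discrepancy for all loops.
\end{abstract}

\section*{Introduction}

The holonomy of a connection $A$ along a path $\gamma$,
\begin{equation}\label{eq:hol}
h_\gamma=\sum_{q=0}^\infty\int_{0<t_1<\dots<t_q<1}\dif B_{t_1}\cdots\dif B_{t_q},\qquad B_t=\int_{\gamma|_{[0,t]}}A,
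\end{equation}
is the image of the signature of $B$ in a matrix algebra. Two-dimensional Yang--Mills theory offers two definitions of the expectation of a gauge-invariant function $f$ of holonomies. The exact one, $\langle f\rangle_\YM$, is built from heat kernels on the structure group \cite{Dri89,Sen97,Lev10}. The perturbative one, $\langle f\rangle_\hol$, comes from imposing the complex gauge condition $A_{\bar z}=0$, which makes the action quadratic, and applying Wick's rule to \eqref{eq:hol} \cite{Wu77}. It is a power series in the coupling constant $\lambda$, and is in effect an expected signature. The problem we address is whether, on the sphere, the second is the asymptotic expansion of the first.

The classical example is a circle enclosing area $a$ on a round sphere of area $T$. The propagator is constant along the circle, so for a character $\chi$
\begin{equation}\label{eq:circle}
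\langle\chi(h_\gamma)\rangle_\hol=\bbE\,\chi(e^X),\qquad X\text{ centred Gaussian with covariance }\frac{\lambda a(T-a)}{T}\,\mathrm{Id}.
\end{equation}
The planar version of this formula was found in \cite{SK98}, where it was seen to contradict the exact answer. Bassetto and Griguolo \cite{BG98} explained this by identifying \eqref{eq:circle} with the zero-instanton term of the exact expectation, in an expansion of the kind introduced by Witten \cite{Wit92}. Nguyen \cite{Ngu18} put the perturbative theory on a rigorous footing, and proved that on the sphere it is asymptotic to the exact one for every simple closed curve. The identification with the zero-instanton sector is used in physics for more general configurations, notably in the study of supersymmetric Wilson loops in four dimensions \cite{DGRT08,GPR10,GK20}. To our knowledge it has not been proved for general self-intersecting loops or families of loops. For these there is no symmetric position in which the propagator is constant.

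One step of our approach has an analogue in the work of Cass and Ferrucci \cite{CF24} on the signature of a Gaussian process, which extends \cite{BC07} (see also \cite{HP26}). They expand the signature in diagrams and treat the pairings in two ways. A pairing of consecutive nodes is not integrated against the singular covariance: it is evaluated by symmetry, as half the square of an increment. Every other pairing is an arc passing over at least one node, and this makes its integral converge. We do not invoke their theorem, which concerns real processes, but a similar separation appears in our main computation. We add an independent Gaussian point source at $w$, and pair it with itself along a loop around $w$. The consecutive part gives half the Laplacian of the group, which is the generator of the exact theory. When $w$ is far away, an arc over $q$ nodes gives
\begin{equation}\label{eq:zeta}
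\frac1{q!}\int_0^1\frac{\log^qy}{y-1}\,\dif y=(-1)^{q+1}\zeta(q+1),\qquad q\ge1.
\end{equation}
The terms with $q$ even cancel, and the others add up to a logarithmic derivative of the Duflo function $J$. A single factor $J$, evaluated at the total flux, thus turns the Gaussian theory into the exact one. Poisson summation then yields all the instanton sectors at once.

Two of the intermediate steps have close precedents. Invariance of the series under area-preserving deformations appears in \cite{Ngu18}; we derive the version we need from Schlesinger's equations \cite{Sch12}. The identity involving $J$, Proposition \ref{prop:mono}, reduces to the wrapping theorem of \cite{DW93} for functions of the conjugacy classes of the variables and of their product. It is also an integrated counterpart of the facts that Fuchsian monodromy is a Poisson map \cite{Hit97} and solves the Kashiwara--Vergne equations \cite{AET10,AN17}. We give a direct proof that uses none of these.

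Section \ref{sec:back} defines the two expectations. Section \ref{sec:main} states the main result, Theorem \ref{thm:main}, with its consequences, and Section \ref{sec:proof} proves it. After some concluding remarks, Appendix \ref{app} checks the formula against the character expansion for $SU(2)$.

\section{Background on the Yang--Mills measure and its perturbation series}\label{sec:back}

Let $G\subseteq U(N)$ be a compact connected Lie group, with Haar probability measure $\dif g$. Its Lie algebra $\fg$ carries an invariant inner product, which we extend \emph{bilinearly} to $\fg_\bbC$, and an orthonormal basis $e_1,\dots,e_d$. We write $\cL_v$ for the left-invariant vector field of $v$, $\Delta=\sum_\beta\cL_{e_\beta}^2$, and $p_t$ for the heat kernel of $\frac12\Delta$. A \emph{polynomial} on $G^k$ is a matrix coefficient of a finite-dimensional representation. It extends holomorphically to $G_\bbC^k$, and lies in a finite-dimensional space stable under left-invariant vector fields. Throughout, $\kappa=1/(2\pi i)$.

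Fix a maximal abelian subalgebra $\ft$, identified with its dual. Let $r$ be the number of positive roots $\alpha$, normalised so that $\ad_s$ has eigenvalues $\pm i\alpha(s)$, and set
\[
\rho=\frac12\sum_{\alpha>0}\alpha,\qquad \varpi(s)=\prod_{\alpha>0}\alpha(s),\qquad \Lambda=\{\mu\in\ft: e^\mu=1\},\qquad J(x)=\int_Ge^{i\langle\Ad_g\rho,x\rangle}\dif g .
\]
The function $J$ is entire and invariant, $|J|\le1$ on $\fg$, and
\begin{equation}\label{eq:Jeigen}
\sum_\beta\partial_\beta^2J=-|\rho|^2J .
\end{equation}
Kirillov's character formula \cite{Kir68} for the trivial representation states that $J(s)=\prod_{\alpha>0}\frac{\sin(\alpha(s)/2)}{\alpha(s)/2}$ on $\ft$. By Euler's product for the sine, near the origin of $\fg_\bbC$ we therefore have
\begin{equation}\label{eq:logJ}
\log J(x)=-\sum_{q\ge1}\frac{\kappa^{2q}\zeta(2q)}{2q}\tr\big(\ad_x^{2q}\big).
\end{equation}
Let $\Lambda^*=\{\xi\in\ft:\langle\xi,\Lambda\rangle\subseteq2\pi\mathbb Z\}$, and let $W$ be the Weyl group. For dominant $\nu\in\Lambda^*$, Weyl's formulae for the character and the dimension read
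\begin{equation}\label{eq:weyl}
i^r\varpi(s)J(s)\chi_\nu(e^s)=\sum_{\tau\in W}\sgn(\tau)e^{i\langle\tau(\nu+\rho),s\rangle},\qquad d_\nu=\frac{\varpi(\nu+\rho)}{\varpi(\rho)}.
\end{equation}

We fix Lipschitz paths $\gamma_1,\dots,\gamma_k\colon[0,1]\to\bbC$. Holonomies follow the convention \eqref{eq:hol}, so that $h_{\gamma\gamma'}=h_\gamma h_{\gamma'}$. An \emph{observable} is a polynomial $f$ on $G^k$ which is unchanged by $h_j\mapsto u(\gamma_j(0))^{-1}h_ju(\gamma_j(1))$ for every map $u\colon\bbC\to G$. We write $f(h)=f(h_{\gamma_1},\dots,h_{\gamma_k})$. The main examples are the products $\prod_j\chi_{\nu_j}(h_{\gamma_j})$ for loops $\gamma_j$. The area is a measure $\sigma$ on $\bbC$, of total mass $T$, of one of two kinds:
\begin{itemize}
\item[(S)] a smooth positive area form on the sphere $\bbC\cup\{\infty\}$;
\item[(P)] Lebesgue measure on an open disc centred at $0$ and containing the paths.
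\end{itemize}

We use the following facts about the Yang--Mills holonomy field with coupling $\lambda>0$ \cite{Dri89,Sen97,Lev10,Lev17}. If $\Gamma$ is a finite connected embedded graph on the sphere, the holonomies of its edges have density proportional to
\begin{equation}\label{eq:DS}
\prod_{D\text{ face}}p_{\lambda\sigma(D)}(h_{\partial D})
\end{equation}
with respect to Haar measure. On the plane, areas are Lebesgue measures and the factor of the unbounded face is omitted. In both cases the field is defined on all rectifiable paths, and is continuous in probability under convergence in $1$-variation with fixed endpoints. We denote the expectation of $f(h)$ by $\langle f\rangle_\YM$, on the sphere in case (S) and on the plane in case (P).

To define the perturbation series, let $\gamma\colon[0,k]\to\bbC$ run through $\gamma_j$ on $(j-1,j)$. For $t$ in that interval, let $\cL_\beta(t)$ be $\cL_{e_\beta}$ acting on the $j$-th argument. Iterating the chain rule shows that, for a $\fg_\bbC$-valued connection $A(z)\dif z$ which is continuous on the paths,
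\begin{equation}\label{eq:chen}
f(h)=\sum_{q\ge0}\sum_{\beta_1,\dots,\beta_q}\int_{0<t_1<\dots<t_q<k}f_\beta(t)\prod_{i=1}^qA^{\beta_i}(\gamma(t_i))\dot\gamma(t_i)\,\dif t_i .
\end{equation}
Here $f_\beta(t)=\big(\cL_{\beta_1}(t_1)\cdots\cL_{\beta_q}(t_q)f\big)(1,\dots,1)$, and $|f_\beta|\le C^{q+1}$.

\begin{defn}[Wick series]
For $M\in L^1([0,k],\fg_\bbC)$ and symmetric $P\in L^1([0,k]^2,\bbC)$, set
\[
\cW_f[M,P]=\sum_{q\ge0}\sum_{\beta_1,\dots,\beta_q}\sum_Q\int_{0<t_1<\dots<t_q<k}f_\beta(t)\prod_{\{i,j\}\in Q}\delta^{\beta_i\beta_j}P(t_i,t_j)\prod_{i\notin\cup Q}M^{\beta_i}(t_i)\,\dif t,
\]
where $Q$ runs over the collections of disjoint pairs in $\{1,\dots,q\}$.
\end{defn}

The integrals of $\prod|P|\prod|M|$, summed over $q$ and $Q$, add up to $\exp(\|M\|_1+\frac12\|P\|_1)$. Hence $\cW_f$ is an entire, and in particular continuous, function of $(M,P)$, with
\begin{equation}\label{eq:Wbound}
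|\cW_f[M,P]|\le C\exp\big(C\|M\|_1+C\|P\|_1\big),\qquad C=C(f).
\end{equation}
Functions of $z$ and of $(z,z')$ will be regarded as coefficients of $\dif z$ and $\dif z\,\dif z'$, and pulled back by $\gamma$ without mention.

Let $m(z)=\int(z-w)^{-1}\sigma(\dif w)$, and define
\begin{equation}\label{eq:prop}
M_\sigma(z)=\frac\kappa Tm(z),\qquad P_\sigma(z,z')=\kappa^2\bigg[\int\frac{\sigma(\dif w)}{(z-w)(z'-w)}-\frac{m(z)m(z')}T\bigg]\quad(z\neq z').
\end{equation}
The integral in $P_\sigma$ equals $(m(z')-m(z))/(z-z')$. Since $\bar\partial m$ is $\pi$ times the density of $\sigma$, the function $m$ is smooth on $\bbC$ in case (S), and on the disc in case (P). There $P_\sigma$ is locally bounded, and continuous off the diagonal; we set it to $0$ on the diagonal. For the round sphere, $m(z)=T\bar z/(1+|z|^2)$ and
\[
P_\sigma(z,z')=\frac T{4\pi^2}\,\frac1{(1+|z|^2)(1+|z'|^2)}\,\frac{\bar z-\bar z'}{z-z'},
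\]
which is the usual propagator in holomorphic gauge \cite{DGRT08,Ngu18}. A M\"obius change of coordinate alters $\dif z/(z-w)$ by a form independent of $w$, and so preserves $P_\sigma\,\dif z\,\dif z'$. It is thus no restriction that the paths avoid $\infty$.

\begin{defn}[Perturbative expectations]
For $s\in\fg_\bbC$ let $\Phi_f(s)=\cW_f[sM_\sigma,\lambda P_\sigma]$. The perturbation series in holomorphic gauge is
\[
\langle f\rangle_\hol=\Phi_f(0)\quad\text{in case (S)},\qquad \langle f\rangle_\hol=\cW_f\Big[0,\frac\lambda{4\pi}\frac{\bar z-\bar z'}{z-z'}\Big]\quad\text{in case (P)}.
\]
\end{defn}

One should think of $\Phi_f(s)$ as the perturbative expectation in a background of constant curvature $s\sigma/T$. It is entire in $(s,\lambda)$. If the paths have total length at most $L$ and stay in a fixed compact set, then \eqref{eq:Wbound} gives
\begin{equation}\label{eq:Phibound}
|\Phi_f(s)|\le C\exp\big(CL|s|+CL^2|\lambda|\big).
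\end{equation}
By Cauchy's estimates, bounds of the same form hold for the derivatives in $s$.

\section{The main result and its consequences}\label{sec:main}

Let $\varpi(\partial)$ be the differential operator on $\ft$ obtained from $\varpi$ through the inner product. For $\mu\in\Lambda$ define the \emph{contribution of flux $\mu$} by
\begin{equation}\label{eq:Zmu}
Z_\mu(f)=e^{i\langle\rho,\mu\rangle}\,\varpi(\partial)\Big[\varpi(s)\,e^{-|s|^2/(2\lambda T)}\,\Phi_f(s)\Big]_{s=\mu}.
\end{equation}
The first factor is a sign. The whole expression is $\lambda^{-r}e^{-|\mu|^2/(2\lambda T)}$ times an entire function of $\lambda$, and the exponent is minus the Yang--Mills action of a connection of curvature $\mu\sigma/T$. Because $\varpi$ is homogeneous of degree $r$,
\begin{equation}\label{eq:Z0}
Z_0(f)=Z_0(1)\,\Phi_f(0),\qquad Z_0(1)=\varpi(\partial)\varpi>0 .
\end{equation}

\begin{thm}[Instanton expansion of Wilson loops]\label{thm:main}
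In case \textup{(S)}, for every $\lambda>0$, all Lipschitz paths $\gamma_1,\dots,\gamma_k$ and every observable $f$,
\[
\langle f\rangle_\YM=\frac{\sum_{\mu\in\Lambda}Z_\mu(f)}{\sum_{\mu\in\Lambda}Z_\mu(1)},\qquad\text{and}\qquad\langle f\rangle_\hol=\frac{Z_0(f)}{Z_0(1)}.
\]
Both sums converge absolutely.
\end{thm}

The answer to the problem posed in the introduction follows at once.

\begin{cor}[Perturbation theory is asymptotic]\label{cor:asym}
In case \textup{(S)}, let $\mu_*$ be the length of a shortest non-zero vector of $\Lambda$. Then for $0<\lambda\le1$
\[
\big|\langle f\rangle_\YM-\langle f\rangle_\hol\big|\le C\lambda^{-r}e^{-\mu_*^2/(2\lambda T)}.
\]
The constant depends on the paths only through their total length and a compact set containing them. In particular, $\langle f\rangle_\YM$ has an asymptotic expansion in powers of $\lambda$ as $\lambda\downarrow0$. This expansion is the perturbation series, and its radius of convergence is infinite.
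\end{cor}

\begin{proof}
Let $R(f)=\sum_{\mu\ne0}Z_\mu(f)$. By the theorem, the difference equals $\big(R(f)-R(1)\langle f\rangle_\YM\big)/Z_0(1)$, and $|\langle f\rangle_\YM|\le\sup_{G^k}|f|$. For $\mu\neq0$ and $\lambda\le1$, \eqref{eq:Phibound} gives
\[
|Z_\mu(f)|\le C\lambda^{-r}e^{C|\mu|}e^{-|\mu|^2/(2\lambda T)}\le C\lambda^{-r}e^{-\mu_*^2/(2\lambda T)}\,e^{C|\mu|-(|\mu|^2-\mu_*^2)/(2T)}.
\]
The last factor is summable over $\Lambda$.
\end{proof}

\begin{rem}[The zero-instanton sector]
An entire function is determined by its Taylor series. So $\langle f\rangle_\hol$ is the only entire function of $\lambda$ asymptotic to $\langle f\rangle_\YM$, and its identification with the zero-instanton sector does not depend on how the instanton sum is arranged.
\end{rem}

\begin{expl}[Sharpness]\label{expl:su2}
Give $SU(2)$ the metric of the unit $3$-sphere, so that $\ft=\mathbb R$, $\Lambda=2\pi\mathbb Z$, $\rho=1$ and $r=1$. Let $f=\frac12\tr h_\gamma$ for a simple polygonal loop enclosing area $\theta T$, and put $V=\lambda T\theta(1-\theta)$. We show in Appendix \ref{app} that
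\begin{equation}\label{eq:su2}
\Phi_f(s)=e^{-V/2}\Big(\cos\theta s-V\,\frac{\sin\theta s}{\theta s}\Big).
\end{equation}
Hence $\langle f\rangle_\hol=(1-V)e^{-V/2}$, in agreement with \eqref{eq:circle}. The terms $\mu=\pm2\pi$ give, as $\lambda\downarrow0$,
\[
\langle f\rangle_\YM-\langle f\rangle_\hol\sim\frac{8\pi^2}{\lambda T}\,(1-\cos2\pi\theta)\,e^{-2\pi^2/(\lambda T)}.
\]
In this case both the exponent and the power of $\lambda$ in Corollary \ref{cor:asym} are attained.
\end{expl}

On the plane, the two theories already differ at the level of power series \cite{SK98,Ngu18}. The same proof shows exactly how.

\begin{thm}[The plane]\label{thm:plane}
In case \textup{(P)}, let $S$ be a centred Gaussian vector in $\fg$ with covariance $\lambda T\,\mathrm{Id}$. For all Lipschitz paths and every observable $f$,
\[
\langle f\rangle_\hol=\bbE\,\Phi_f(S),\qquad\langle f\rangle_\YM=e^{\lambda T|\rho|^2/2}\,\bbE\big[J(S)\Phi_f(S)\big].
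\]
\end{thm}

\section{Proof of the main result}\label{sec:proof}

The first step is to replace $\sigma$ by point masses. Given poles $w_1,\dots,w_n\in\bbC$ and residues $x_1,\dots,x_n\in\fg_\bbC$, consider the Fuchsian connection and its total flux
\begin{equation}\label{eq:fuchs}
A(z)=\kappa\sum_{j=1}^n\frac{x_j}{z-w_j},\qquad S=x_1+\dots+x_n .
\end{equation}
We write $\bbE_a$ for the expectation when the $x_j$ are independent centred Gaussian vectors in $\fg$ with covariances $a_j\mathrm{Id}$.

Call a function $\Theta$ of $x$ \emph{tame} if it is entire and bounded by $Ce^{C|x|}$. By \eqref{eq:chen}, $f(h)$ is tame, locally uniformly in the positions of the poles off the paths. If $\Theta$ is tame, write $x_j=\sqrt{a_j}\,\xi_j$ with $\xi_j$ standard. Then $\bbE_a\Theta$ is entire and even in each $\sqrt{a_j}$, hence entire in $a$. Its Taylor series is
\begin{equation}\label{eq:taylor}
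\bbE_a\Theta=\Big(\exp\Big(\frac12\sum_{j,\beta}a_j\,\partial^2_{x_j^\beta}\Big)\Theta\Big)(0).
\end{equation}

\begin{lem}[Moving the poles]\label{lem:move}
Let $f$ be an observable, $\varphi$ a bounded measurable function on $\fg$, and $U$ the complement of the paths in $\bbC$. Then $\bbE_a[f(h)\varphi(S)]$ is a locally constant function of $(w_1,\dots,w_n)\in U^n$. It therefore depends only on the total variance of the residues in each component of $U$.
\end{lem}

\begin{proof}
The expectation is holomorphic on $U^n$, so it suffices to show that its derivatives vanish when the poles are distinct. For $i\neq j$, consider the flow on $\fg^n$ that applies $\Ad(e^{-t(x_i+x_j)})$ to $x_i$ and $x_j$ and fixes the other residues. Its generator $\Xi_{ij}$ satisfies $\Xi_{ij}x_i=[x_i,x_j]=-\Xi_{ij}x_j$. With $\phi(z)=-\kappa x_i/(z-w_i)$, partial fractions give
\[
\phi'+[A,\phi]=\partial_{w_i}A+\sum_{j\neq i}\frac\kappa{w_i-w_j}\,\Xi_{ij}A .
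\]
Varying $A$ in the direction of the left-hand side varies $h_{\gamma_l}$ by $h_{\gamma_l}\phi(\gamma_l(1))-\phi(\gamma_l(0))h_{\gamma_l}$. This does not change $f$, whose invariance extends holomorphically to $G_\bbC$. Thus
\[
\partial_{w_i}f(h)=-\sum_{j\neq i}\frac\kappa{w_i-w_j}\,\Xi_{ij}f(h).
\]
The flow of $\Xi_{ij}$ preserves $S$ and every $|x_l|$. It also preserves Lebesgue measure, since it rotates $x_i$ while keeping $x_i+x_j$ fixed. Differentiating along it, which tameness permits, gives $\bbE_a[\varphi(S)\,\Xi_{ij}f(h)]=0$.

For the last claim, move all the poles in each component to one point. Then $A$ and $S$ depend only on the sums of the residues that have been merged.
\end{proof}

\begin{lem}[Reduction to finite dimensions]\label{lem:atoms}
Suppose that the paths are polygonal. Let $\sigma'=\sum_ja_j\delta_{w_j}$, with $a_j>0$ and $w_j\in U$, give the same mass as $\sigma$ to each component of $U$. Then
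\[
\Phi_f(s)=\bbE_{\lambda a}[f(h)\mid S=s],\qquad s\in\fg .
\]
\end{lem}

\begin{proof}
Conditionally on $S=s$, the residues are Gaussian with means $a_js/T$ and covariances $\lambda(a_i\delta_{ij}-a_ia_j/T)\mathrm{Id}$. So $A$ has mean $sM_{\sigma'}$ and bilinear covariance $\lambda P_{\sigma'}\mathrm{Id}$, with $M_{\sigma'},P_{\sigma'}$ given by \eqref{eq:prop}. Wick's theorem applies termwise to \eqref{eq:chen}, which is dominated by $Ce^{C|x|}$, and gives
\[
\bbE_{\lambda a}[f(h)\mid S=s]=\cW_f[sM_{\sigma'},\lambda P_{\sigma'}].
\]
This is continuous in $s$. By Lemma \ref{lem:move} with arbitrary $\varphi$, it is the same for all admissible $\sigma'$. It remains to find admissible measures $\sigma'$ along which $M_{\sigma'}\to M_\sigma$ and $P_{\sigma'}\to P_\sigma$ in $L^1$.

Put $\omega_w(t)=\kappa\dot\gamma(t)/(\gamma(t)-w)$, so that
\[
M_\sigma=\frac1T\int\omega_w\,\sigma(\dif w),\qquad P_\sigma=\int\omega_w\otimes\omega_w\,\sigma(\dif w)-TM_\sigma\otimes M_\sigma .
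\]
The map $w\mapsto\omega_w$ is continuous from $U$ to $L^1[0,k]$. Its norm is bounded away from the paths, and grows at most like the logarithm of the inverse distance near them. Hence $\int\|\omega_w\|_1^2\,\sigma(\dif w)<\infty$.

Take a large compact subset of $U$, cut it into small pieces each lying in one component, and collapse the mass of each piece to one of its points. Send the remaining mass of each of the finitely many components to a fixed point of that component. As the compact set exhausts $U$ and the pieces shrink fast enough, we obtain the required convergence.
\end{proof}

We next study the monodromy of \eqref{eq:fuchs}. Place the poles in the open left half of the unit disc, with
\[
\pi/2<\arg w_1<\dots<\arg w_n<3\pi/2 .
\]
Cut this half-disc along radii into $n$ sectors containing one pole each. Let $l_j$ be the anticlockwise boundary of the $j$-th sector, based at $0$, and $g_j=g_j(x)$ its holonomy, which does not depend on the choice of cuts. The product $g_1\cdots g_n$ is conjugate to the holonomy of any large circle, and the latter tends to $e^S$ as the radius grows. So for every character $\chi$,
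\begin{equation}\label{eq:total}
\chi(g_1\cdots g_n)=\chi(e^S).
\end{equation}

Now add a further pole at a real point $w>2$. Let $l_*$ be the anticlockwise boundary of $\{|z|<2w,\ \operatorname{Re}z>0\}$, based at $0$. Let $u(z)$ be the holonomy of $A$ from $0$ to $z$ within the closed right half-plane. It is holomorphic in a neighbourhood of that half-plane. We write $e_\beta(z)=\Ad_{u(z)}e_\beta$, which for each $z$ is an orthonormal basis of $\fg_\bbC$. The next lemma separates the pairing of the new source with itself into its consecutive part and its arcs.

\begin{lem}[Self-pairing of a source]\label{lem:self}
The holonomy of $A+t\kappa e_\beta/(z-w)$ along $l_*$ is
\[
g_*=\exp\big(t\,e_\beta(w)+t^2b_\beta(w)+O(t^3)\big),
\]
where $b(w)=\sum_\beta b_\beta(w)$ satisfies, for every $v\in\fg_\bbC$,
\begin{equation}\label{eq:b}
\langle b(w),v\rangle=\kappa\int_0^w\tr\Big(\ad_v\big(\Ad_{u(z)u(w)^{-1}}-1\big)\Big)\frac{\dif z}{z-w}.
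\end{equation}
\end{lem}

\begin{proof}
Let $\omega=\kappa\,\dif z/(z-w)$. By variation of constants, and because $A$ has trivial holonomy along $l_*$, $g_*$ is the holonomy of the form $te_\beta(z)\omega$. Write
\[
e_\beta(z)\omega=e_\beta(w)\omega+\dif H,\qquad H(z)=\kappa\int_0^z\frac{e_\beta(y)-e_\beta(w)}{y-w}\,\dif y .
\]
The function $H$ is holomorphic, also at $w$, and $H(0)=0$. The coefficient of $t$ in $g_*$ is therefore $e_\beta(w)$.

The coefficient of $t^2$ is a sum of four iterated integrals along $l_*$. By the shuffle identity, that of $(\omega,\omega)$ is $\frac12(\oint\omega)^2=\frac12$, and it contributes $\frac12e_\beta(w)^2$. That of $(\dif H,\omega)$ is $\oint H\omega=H(w)$, and that of $(\omega,\dif H)$ is $-H(w)$. Finally, $\oint H\,\dif H=0$ by Cauchy's theorem. The coefficient is thus $\frac12e_\beta(w)^2+[H(w),e_\beta(w)]$, which means that
\[
b_\beta(w)=[H(w),e_\beta(w)]=\kappa\int_0^w[e_\beta(z),e_\beta(w)]\frac{\dif z}{z-w}.
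\]
Let $R=\Ad_{u(z)u(w)^{-1}}$, so that $e_\beta(z)=Re_\beta(w)$. Invariance of the inner product gives
\[
\sum_\beta\langle[Re_\beta(w),e_\beta(w)],v\rangle=\sum_\beta\langle\ad_vRe_\beta(w),e_\beta(w)\rangle=\tr(\ad_vR).
\]
Since $\tr\ad_v=0$, we may replace $R$ by $R-1$.
\end{proof}

Every term in the expansion of $R-1$ contains at least one factor of $A$, that is, at least one node under the arc. This is why \eqref{eq:b} converges at $z=w$. We now sum these arcs for a distant source.

\begin{lem}[Summing the arcs]\label{lem:arcs}
There is a ball $B$ centred at the origin of $\fg_\bbC^n$ on which, uniformly in $x\in B$ and $w>2$, we have $|e_\beta(w)|\le Cw^{1/4}$ and the vector
\[
\epsilon(w)=J(S)\,b(w)+\Ad_{u(w)}\nabla J(S)
\]
is bounded. Moreover $\epsilon(w)\to0$ as $w\to\infty$, for every $x\in B$.
\end{lem}

\begin{proof}
Choose $B$ so that $\|\kappa S\|\le1/8$ in operator norm. Then $\|y^{\pm\kappa S}\|\le\max(y,1/y)^{1/8}$ for $y>0$. For real $z\ge0$ write $u(z)=K(z)(1+z)^{\kappa S}$, so that
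\[
K'(z)=K(z)\,\Ad_{(1+z)^{\kappa S}}\Big(A(z)-\frac{\kappa S}{1+z}\Big).
\]
The bracket is $O((1+z)^{-2})$, so the factor multiplying $K(z)$ is $O((1+z)^{-7/4})$. It follows that $K^{\pm1}$ are bounded, that $K'=O((1+z)^{-7/4})$, and that $K(z)$ tends to some $K_\infty\in G_\bbC$. This proves the bound on $e_\beta(w)$.

Put $Y=\Ad_{K_\infty}S$. Shrinking $B$, we may assume that $\|\kappa\ad_Y\|<1$ and that \eqref{eq:logJ} holds near $Y$. The map $\nabla J$ is equivariant and $(1+w)^{\kappa S}$ commutes with $S$. Hence
\begin{equation}\label{eq:gradJ}
\Ad_{u(w)}\nabla J(S)=\Ad_{K(w)}\nabla J(S)\longrightarrow\nabla J(Y)\qquad\text{boundedly}.
\end{equation}

In \eqref{eq:b}, substitute $z=yw$ with $0<y<1$. We have
\[
u(yw)u(w)^{-1}=K(yw)\Big(\frac{1+yw}{1+w}\Big)^{\kappa S}K(w)^{-1},\qquad y\le\frac{1+yw}{1+w}\le1 .
\]
For fixed $y$ this tends to $y^{\kappa Y}$. Its adjoint action is $O(y^{-1/4})$ for all $y$. For $y\ge1/2$ it differs from the identity by $O(1-y)$, since $\|K(yw)-K(w)\|\le C(1-y)w^{-3/4}$. So $b(w)$ is bounded, and by dominated convergence and \eqref{eq:zeta},
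\[
\langle b(w),v\rangle\longrightarrow\kappa\int_0^1\tr\big(\ad_v(y^{\kappa\ad_Y}-1)\big)\frac{\dif y}{y-1}
=\sum_{q\ge1}(-\kappa)^{q+1}\zeta(q+1)\tr\big(\ad_v\ad_Y^q\big).
\]
The operators $\ad_v$ and $\ad_Y$ are skew-symmetric, so the trace vanishes for even $q$. By \eqref{eq:logJ}, the remaining terms add up to $-\partial_v\log J(Y)$. Since $J(Y)=J(S)$, we conclude that $J(S)b(w)\to-\nabla J(Y)$, which cancels the limit in \eqref{eq:gradJ}.
\end{proof}

These two lemmas say that adding variance to the last residue has the same effect as running Brownian motion in the last holonomy, provided that the expectation is weighted by $J$.

\begin{prop}[Gaussian residues and heat kernels]\label{prop:mono}
Let $F$ be a polynomial on $G^n$ that is invariant under simultaneous conjugation. For all $a_1,\dots,a_n>0$,
\[
\int_{G^n}F(g)\prod_{j=1}^np_{a_j}(g_j)\,\dif g_j=e^{(a_1+\dots+a_n)|\rho|^2/2}\;\bbE_a\big[F(g_1(x),\dots,g_n(x))\,J(S)\big].
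\]
\end{prop}

\begin{proof}
Denote the expectation on the right by $\cN(F;a)$. Its integrand is tame, so it is entire in $a$. Let $\mathcal D=\frac12(\Delta-|\rho|^2)$, acting on the last argument of $F$. We claim that
\begin{equation}\label{eq:ode}
\partial_{a_n}\cN(F;a)=\cN(\mathcal DF;a).
\end{equation}

Add an independent residue $x_*$ of variance $\eta$ at the pole $w$. Let $g_j^*$ and $g_*$ be the holonomies of the enlarged connection along $l_j$ and $l_*$. Let $l_n'$ be the loop $l_nl_*$ with the retraced segment between $-i$ and $0$ removed, so that its holonomy is $g_n^*g_*$.

The points $w$ and $w_n$ lie in the same component of the complement of $l_1,\dots,l_{n-1},l_n'$. When $w$ is moved to $w_n$, the holonomy of $l_n'$ becomes that of $l_n$. Lemma \ref{lem:move}, with $\varphi=J$, therefore gives
\[
\cN(F;a_1,\dots,a_{n-1},a_n+\eta)=\bbE_{a,\eta}\big[F(g_1^*,\dots,g_{n-1}^*,g_n^*g_*)\,J(S+x_*)\big].
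\]
Differentiate at $\eta=0$ using \eqref{eq:taylor}. For every $w>2$ we obtain $\partial_{a_n}\cN(F;a)=\bbE_a\Theta_w$, where
\[
\Theta_w(x)=\frac12\sum_\beta\partial_t^2\Big|_{t=0}\Big[F(g_1^*,\dots,g_{n-1}^*,g_n^*g_*)\,J(S+x_*)\Big]_{x_*=te_\beta}
\]
is tame.

Let $x\in B$. On the loops $l_j$ the added term of the connection is $O(t/w)$, so the first two derivatives of $g_j^*$ at $t=0$ are $O(1/w)$. The first derivative of $g_*$ is $e_\beta(w)=O(w^{1/4})$. Hence the terms of $\Theta_w$ in which some $g_j^*$ is differentiated are $O(w^{-3/4})$. By Lemma \ref{lem:self}, the other terms add up to
\[
\frac12J(S)\sum_\beta\cL_{e_\beta(w)}^2F+J(S)\,\cL_{b(w)}F+\sum_\beta\partial_\beta J(S)\,\cL_{e_\beta(w)}F+\frac12F\sum_\beta\partial_\beta^2J(S).
\]
Here the vector fields act on the last argument, and everything is evaluated at $g(x)$. The basis $e_\beta(w)$ is orthonormal, so the first sum is $\Delta F$. Using \eqref{eq:Jeigen} for the last sum, we find
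\[
\Theta_w(x)=J(S)\,\mathcal DF(g(x))+\cL_{\epsilon(w)}F(g(x))+O(w^{-3/4}).
\]
By Lemma \ref{lem:arcs}, $\Theta_w$ converges boundedly on $B$ to the tame function $J(S)\,\mathcal DF(g(x))$. By Cauchy's formula, each Taylor coefficient of $\Theta_w$ at $x=0$ converges. By \eqref{eq:taylor}, each Taylor coefficient of $\bbE_a\Theta_w$ at $a=0$ then converges to that of $\cN(\mathcal DF;a)$. But $\bbE_a\Theta_w$ does not depend on $w$. The two sides of \eqref{eq:ode} are thus entire functions with the same Taylor series, and the claim follows.

The operator $\mathcal D$ preserves a finite-dimensional space of invariant polynomials containing $F$. On this space \eqref{eq:ode} is a linear differential equation, with solution
\[
\cN(F;a)=\cN(e^{a_n\mathcal D}F;a_1,\dots,a_{n-1},0).
\]
When $a_n=0$ we have $x_n=0$ and $g_n=1$. Furthermore,
\[
(e^{a_n\mathcal D}F)(g_1,\dots,g_{n-1},1)=e^{-a_n|\rho|^2/2}\int_GF(g_1,\dots,g_n)\,p_{a_n}(g_n)\,\dif g_n ,
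\]
which is an invariant polynomial on $G^{n-1}$. The proposition follows by induction on $n$, the case $n=0$ being $J(0)=1$.
\end{proof}

It remains to express the Yang--Mills measure in terms of the loops $l_j$, and to sum over representations.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:plane}]
Absolute convergence follows from \eqref{eq:Phibound}, and the formula for $\langle f\rangle_\hol$ on the sphere is \eqref{eq:Z0}. In case (P) we have $m(z)=\pi\bar z$ on the disc. Applying Wick's theorem to the factors $SM_\sigma$, we get
\[
\bbE\,\Phi_f(S)=\cW_f\big[0,\lambda(P_\sigma+TM_\sigma\otimes M_\sigma)\big]=\cW_f\Big[0,\frac\lambda{4\pi}\frac{\bar z-\bar z'}{z-z'}\Big]=\langle f\rangle_\hol .
\]
We must prove the two formulae for $\langle f\rangle_\YM$. Until the last step we assume that the paths are polygonal.

\emph{Step 1: a basis of loops.} Embed the paths in a finite connected polygonal graph $\Gamma$, lying inside the disc in case (P). Let $D_1,\dots,D_n$ be its bounded faces, where we may assume $n\geq1$. Let $D_{n+1}$ be the remaining face, and put $a_j=\sigma(D_j)>0$.

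An affine change of coordinate preserves the forms $\dif z/(z-w)$, and hence $\Phi_f$. We may therefore suppose that $\Gamma$ lies in the interior of the upper left quarter $\mathcal Q$ of the closed unit disc. Join $\Gamma$ to $0$ by one more edge through $\mathcal Q$. Choose points $w_j\in D_j$, $j\le n$, with distinct arguments, and number the faces so that these increase. Choose $w_{n+1}$ in the interior of the lower left quarter, and make the last cut along the negative real axis.

The inclusion of $\Gamma$ in $\mathcal Q\setminus\{w_1,\dots,w_n\}$ is a homotopy equivalence, so $l_1,\dots,l_n$ define a free basis of $\pi_1(\Gamma,0)$. Up to conjugation and inversion, $l_j$ is the boundary of $D_j$, and $l_1\cdots l_n$ is the boundary of $D_{n+1}$. Close each path $\gamma_l$ into a loop at $0$ using a spanning tree, and write that loop as a word in the basis. By gauge invariance,
\[
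f(h)=F(g_1,\dots,g_n)
\]
for a conjugation-invariant polynomial $F$. The same $F$ serves for arbitrary edge variables and for the connection \eqref{eq:fuchs} with poles $w_1,\dots,w_{n+1}$.

Under Haar measure on the edges, the holonomies of any free basis are independent and uniform. This is clear for the basis given by the spanning tree, and it is preserved by Nielsen moves. So \eqref{eq:DS} says that $(g_1,\dots,g_n)$ has density $\prod_{j\le n}p_{\lambda a_j}(g_j)$ on the plane. On the sphere this density is multiplied by $p_{\lambda a_{n+1}}(g_1\cdots g_n)$ and normalised.

\emph{Step 2: the Gaussian integral.} Let $\chi$ be a character. Apply Proposition \ref{prop:mono}, with $n+1$ poles, to the polynomial $F(g_1,\dots,g_n)\chi(g_1\cdots g_{n+1})$. By \eqref{eq:total} and Lemma \ref{lem:atoms},
\begin{equation}\label{eq:key}
\int_{G^{n+1}}F\,\chi(g_1\cdots g_{n+1})\prod_{j=1}^{n+1}p_{\lambda a_j}(g_j)\,\dif g_j=e^{\lambda T|\rho|^2/2}\,\bbE\big[\Phi_f(S)\,J(S)\,\chi(e^S)\big],
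\end{equation}
where $S$ has covariance $\lambda T\,\mathrm{Id}$. In case (P), taking $\chi=1$ gives Theorem \ref{thm:plane}.

\emph{Step 3: Poisson summation.} Consider case (S). We write $\propto$ for equality up to a non-zero constant independent of $f$. The character expansion of the heat kernel can be written as
\[
p_t(g)=\sum_\nu d_\nu\int_G\chi_\nu(gg')\,p_t(g')\,\dif g',
\]
and it converges uniformly in $g$. Use it for the face $D_{n+1}$, and apply \eqref{eq:key} to each term. Since $\Phi_f$ is $\Ad$-invariant, Weyl's integration formula on $\fg$ gives
\[
\langle f\rangle_\YM\propto\sum_\nu d_\nu\int_\ft\Psi(s)\,\varpi(s)J(s)\chi_\nu(e^s)\,\dif s,\qquad\Psi(s)=\varpi(s)\,e^{-|s|^2/(2\lambda T)}\,\Phi_f(s).
\]
By \eqref{eq:Phibound}, $\Psi$ is a Schwartz function. Put $\widehat\Psi(\xi)=\int_\ft\Psi(s)e^{i\langle\xi,s\rangle}\dif s$. Every $\xi\in\rho+\Lambda^*$ with $\varpi(\xi)\ne0$ is uniquely of the form $\tau(\nu+\rho)$ with $\tau\in W$ and $\nu$ dominant, and then $\sgn(\tau)d_\nu=\varpi(\xi)/\varpi(\rho)$. By \eqref{eq:weyl} and the Poisson summation formula,
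\begin{equation}\label{eq:poisson}
\langle f\rangle_\YM\propto\sum_{\xi\in\rho+\Lambda^*}\varpi(\xi)\widehat\Psi(\xi)\propto\sum_{\xi\in\rho+\Lambda^*}\widehat{\varpi(\partial)\Psi}(\xi)\propto\sum_{\mu\in\Lambda}e^{i\langle\rho,\mu\rangle}\big(\varpi(\partial)\Psi\big)(\mu)=\sum_{\mu\in\Lambda}Z_\mu(f).
\end{equation}
Taking $f=1$ determines the constant, and shows that $\sum_\mu Z_\mu(1)\neq0$.

\emph{Step 4: Lipschitz paths.} Replace each path by its piecewise-linear interpolations along dyadic partitions. These have the same endpoints and stay in a fixed compact set, which lies inside the disc in case (P). Their derivatives converge boundedly and almost everywhere. The paths therefore converge in $1$-variation, and so $\langle f\rangle_\YM$ converges.

The pull-backs of $M_\sigma$ converge in $L^1$. Those of $P_\sigma$ are uniformly bounded, and converge almost everywhere on $\{\gamma(t)\ne\gamma(t')\}$ by continuity. They tend to zero almost everywhere on $\{\gamma(t)=\gamma(t')\}$, because $\dot\gamma$ vanishes almost everywhere on each level set of $\gamma$. So they too converge in $L^1$ to the corresponding pull-back.

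It follows that $\Phi_f$ converges locally uniformly on $\fg_\bbC$, together with its derivatives, and that \eqref{eq:Phibound} holds uniformly along the approximation. Both formulae now pass to the limit by dominated convergence.
\end{proof}

\section*{Conclusions and further directions}

On the sphere, perturbation theory in holomorphic gauge computes exactly the zero-instanton sector of every product of Wilson loops. The other sectors are obtained from the same diagrams in a background of constant curvature. On the plane, the exact and perturbative theories differ by one factor of the Duflo function.

Our constants depend on the group, so we have proved nothing about the limit $N\to\infty$ for $U(N)$. It would be interesting to show from \eqref{eq:Zmu} that the planar diagrams sum to the master field in the weak-coupling phase. A second question concerns surfaces of higher genus. There the flat connections form a moduli space, and Lemma \ref{lem:move} would have to be replaced by isomonodromy over a family of holomorphic bundles.

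\appendix
\section{Agreement with the character expansion for $SU(2)$}\label{app}

We keep the notation of Example \ref{expl:su2}. Use Lemma \ref{lem:atoms} with one pole on each side of the loop. Shrinking the loop around the inner pole shows that $f(h)=\cos|x_1|$. Given $S=s$, the vector $x_1\in\mathbb R^3$ is Gaussian with mean $\theta s$ and covariance $V\,\mathrm{Id}$. On radial functions $\phi$, the heat semigroup of $\mathbb R^3$ acts by $y^{-1}e^{V\partial_y^2/2}(y\phi)$, and
\[
e^{V\partial_y^2/2}(y\cos y)=e^{-V/2}(y\cos y-V\sin y).
\]
Setting $y=\theta s$ gives \eqref{eq:su2}.

Let $a=\theta T$. We have $V/\theta=\lambda T(1-\theta)$ and
\[
\lambda T(\xi\pm\theta)^2+V=\lambda(T-a)\xi^2+\lambda a(\xi\pm1)^2 .
\]
The Fourier transform of $\Psi$ is therefore
\[
\widehat\Psi(\xi)=c\sum_\pm(\xi\pm1)\,e^{-\lambda((T-a)\xi^2+a(\xi\pm1)^2)/2}
\]
for a constant $c$. For $f=1$ it is $2c\,\xi e^{-\lambda T\xi^2/2}$, with the same $c$. Undoing the Poisson summation in \eqref{eq:poisson}, we see that Theorem \ref{thm:main} asserts
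\[
\big\langle\tfrac12\tr h_\gamma\big\rangle_\YM=\frac{\frac12\sum_{n\ge1}\sum_\pm n(n\pm1)\,e^{-\lambda((T-a)n^2+a(n\pm1)^2)/2}}{\sum_{n\ge1}n^2e^{-\lambda Tn^2/2}} .
\]
The same expression follows directly from \eqref{eq:DS}. Indeed, labelling characters by their dimension, we have $p_t=\sum_{n\ge1}ne^{-t(n^2-1)/2}\chi_n$ and $\chi_2\chi_n=\chi_{n+1}+\chi_{n-1}$.

\end{document}
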